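\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\irreg}{irreg}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}[1]{\lVert#1\rVert_\square}

\title{Tight bounds for regular partitions of hypergraphs\\ with bounded VC$_2$ dimension}
\author{Claude}
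\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regular partitions of $3$-graphs can require a wowzer-type number of parts. Gishboliner, Shapira and Wigderson showed that $\twr(\twr(\poly(1/\eps)))$ parts suffice when the VC$_2$ dimension is bounded, and conjectured that one tower is enough. We prove this conjecture and determine the height of the tower. Every $3$-graph of VC$_2$ dimension $d$ agrees, outside an $\eps$-fraction of the triples, with a union of triads of a quasirandom partition having $\twr(O_d(\eps^{-2}))$ vertex parts and $O_d(\eps^{-d})$ edge parts per pair. Both the height and the number of edge parts are optimal up to constant factors.

The proof has two steps. We first use a prediction argument from learning theory to obtain a structure theorem with single-exponential bounds, valid in every uniformity. We then make the resulting partition quasirandom by recoloring some pairs. We also show that the exponential bound in the first step is necessary, which disproves a second conjecture of the same authors.
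\end{abstract}

\section{Introduction}
\subsection{Background}
\subsubsection{Graph regularity and VC dimension}
Szemer\'edi's regularity lemma \cite{Sz} splits the vertices of any graph into boundedly many parts, between most pairs of which the graph looks random. The number of parts can be enormous. Gowers \cite{Go97} proved that it is of tower type\footnote{We write $\twr(0,x)=x$, $\twr(h+1,x)=2^{\twr(h,x)}$ and $\twr(h)=\twr(h,1)$. Non-integer heights are rounded up.} in the worst case, and Fox and Lov\'asz \cite{FL} showed that the height is $\Theta(\eps^{-2})$ when $\eps$ measures the total irregularity.

Graphs of bounded VC dimension behave much better. By results of Alon--Fischer--Newman \cite{AFN}, Lov\'asz--Szegedy \cite{LS10} and Fox--Pach--Suk \cite{FPS}, they have partitions into $\poly(1/\eps)$ parts in which almost every pair of parts has density close to $0$ or $1$.

\subsubsection{Hypergraph regularity and VC$_2$ dimension}
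A regularity lemma for $3$-graphs \cite{FR,Go06} partitions the vertices, and then partitions the pairs between any two vertex parts into bipartite graphs, called \emph{edge parts}. Three vertex parts, with one edge part between each two of them, form a \emph{triad}. In most triads, the hyperedges should look like a random subset of the triangles, to within a parameter $\eps$. The edge parts should also be quasirandom, to within a function $\psi$ of their densities. Moshkovitz and Shapira \cite{MS} proved that such partitions may have wowzer-type size.

The counterpart of VC dimension in this setting goes back to Shelah \cite{Sh}. We identify a $k$-graph $\h$ on $V$ with its symmetric indicator function $\h:V^k\to\{0,1\}$, which vanishes on tuples with a repeated vertex.

\begin{definition}
Disjoint sets $A_1,\dots,A_{k-1}\subseteq V$ are \emph{shattered} in a $k$-graph $\h$ if every subset of $A=A_1\times\dots\times A_{k-1}$ equals $\{a\in A:\h(a,v)=1\}$ for some $v\in V$. The \emph{VC$_{k-1}$ dimension} of $\h$ is the largest $d$ for which there are shattered sets with $|A_1|=\dots=|A_{k-1}|=d$.
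\end{definition}

Chernikov and Towsner \cite{CT} and Terry and Wolf \cite{TW} proved that a $3$-graph of bounded VC$_2$ dimension has a regular partition in which almost every triad has relative density close to $0$ or $1$. In other words, the $3$-graph is close to a union of triads.

\begin{question}\label{qu:main}
How many vertex parts and edge parts does such a partition need?
\end{question}

Terry proved that polynomially many edge parts per pair are sufficient \cite{Te23} and necessary \cite{Te4}. Her upper bound comes with a wowzer-type number of vertex parts. She also proved a lower bound of $\twr(\poly(1/\eps))$ on the number of vertex parts \cite{Te2,Te3}. The best upper bound we are aware of is due to Gishboliner, Shapira and Wigderson \cite[Theorem 2.9]{GSW}, who obtained $\twr(\twr(\poly(1/\eps)))$ vertex parts for polynomial $\psi$, with a tower-type number of edge parts. They conjectured that a single tower of height $\psi(\eps)^{-C}$ suffices, where $C$ depends on the dimension \cite[Conjecture 6.6]{GSW}.

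\subsection{Tight bounds under bounded VC$_2$ dimension}
Our main result answers Question \ref{qu:main} for both parameters at once.

\begin{theorem}[Informal statement; see Theorem \ref{thm:main} and Proposition \ref{prop:LB}]\label{thm:informal}
Let $\h$ be a $3$-graph of VC$_2$ dimension at most $d$, and let $\eps,\alpha>0$. There is a partition with
\[
\twr\bigl(O_d(\eps^{-2}),1/\alpha\bigr)\text{ vertex parts}\qquad\text{and}\qquad O_d(\eps^{-d})\text{ edge parts per pair},
\]
such that every edge part is $\alpha$-quasirandom and $\h$ agrees with a union of triads on all but an $\eps$-fraction of the triples. The height $\eps^{-2}$ and the bound $\eps^{-d}$ are both of the optimal order.
\end{theorem}

We make three remarks. First, the theorem implies the conjecture above in a stronger form (Corollary \ref{cor:GSW}). In the formulation of \cite{GSW}, where all but an $\eta$-fraction of the triples must lie in triads of density within $\eta$ of $0$ or $1$, we obtain a tower of height $O_d(\eta^{-4})$. Thus the exponent in the height depends on neither $d$ nor $\psi$. (Our optimality claim concerns the formulation of Theorem \ref{thm:informal}. We do not claim that the exponent $4$ is optimal.)

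Second, the quasirandomness parameter appears only at the top of the tower, and $\psi$ may be arbitrary. Terry \cite{Te3} proved a wowzer-type lower bound for a very rapidly decaying $\psi$, and \cite{GSW} asks at which rate of decay this behavior begins. Our bound shows that it cannot begin before $1/\psi$ itself has wowzer-type growth.

Third, the tower is caused entirely by the requirement that the edge parts be quasirandom. Without it, $2^{\poly(1/\eps)}$ vertex parts suffice, and we prove this in every uniformity (Theorem \ref{thm:structure}).

The last point is related to another conjecture from \cite{GSW}. Let $\h$ be tripartite, with classes $X,Y,Z$ of size $n$. An \emph{$\eps$-graph partition of order $M$} is an $M$-coloring of each of $X\times Y$, $X\times Z$ and $Y\times Z$, such that $\h(x,y,z)$ equals a fixed function of the colors of $xy,xz,yz$ for all but $\eps n^3$ triples in $X\times Y\times Z$. For bounded VC$_2$ dimension, \cite{GSW} gives a tower-type bound on $M$, and \cite[Conjecture 6.8]{GSW} predicts a polynomial one. The truth is single-exponential.

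\begin{theorem}\label{thm:graph}
Let $0<\eps\le1/24$. Every tripartite $3$-graph with equal classes and VC$_2$ dimension at most $d$ has an $\eps$-graph partition of order at most $2^{\eps^{-C}}$, where $C=C(d)$. On the other hand, there are arbitrarily large such $3$-graphs, of VC$_2$ dimension at most $1$, all of whose $\eps$-graph partitions have order at least $\frac12e^{1/(256\eps)}$.
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:informal}}
The two towers in \cite{GSW} come from a cylinder regularity lemma for $3$-graphs, followed by an application of Szemer\'edi's lemma. We replace both steps.

\subsubsection{Predicting hyperedges from a sample}
Take three sequences of vertices and record the values of $\h$ on their product. The arrays obtained in this way form a set system on a three-dimensional grid. Since $\h$ has bounded VC$_2$ dimension, this system shatters no large box, so it shatters only sparse subsets of the grid. This observation underlies the counting results of Chernikov--Palac\'in--Takeuchi \cite{CPT} and Terry \cite{Te18}.

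The one-inclusion algorithm of Haussler, Littlestone and Warmuth \cite{HLW} can therefore predict one entry $\h(x,y,z)$ of a random array from the others. Each of the other entries involves at most two of $x,y,z$. So once we fix the rest of the sample, we have expressed $\h$ approximately in terms of colorings of vertices and pairs. A version of the same algorithm that outputs lists cuts the number of pair colors to a polynomial, and an entropy argument gives the exponent $d$.

Describing $\h$ by its values on a few fixed vertices is an idea that appears, without bounds, in \cite{CT}. The link between VC$_k$ dimension and recovering erased entries of a grid is the subject of work of Coregliano and Malliaris \cite{CM}.

\subsubsection{Making the edge parts quasirandom}
Applying Szemer\'edi's lemma at this point would give a tower whose height is a power of $1/\alpha$. But the pair colors are ours to choose, so we may also change them. This is the setting of the regular approximation lemma \cite{LS07,RS}. We follow Conlon and Fox \cite{CF} in iterating the weak regularity lemma, and we measure progress by entropy, as in \cite{Fox,MS2}.

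Counting every recolored pair as an error would lose a factor of $\log(1/\eps)$ in the height. To avoid this, we charge a recoloring only for the predictions that it changes. We bound this cost by running the first step at all of the scales $1/2,1/4,\dots,\eps$, in the manner of Dudley's chaining argument \cite{Du}.

\paragraph{Organization}
Section \ref{sec:defs} contains the definitions and formal statements. We prove the structure theorem in Section \ref{sec:structure}, the upper bound of Theorem \ref{thm:informal} in Section \ref{sec:UB}, and the lower bounds in Section \ref{sec:LB}. Section \ref{sec:conclusion} lists some open problems, and the appendix proves two technical lemmas.

\section{Formal definitions and statements}\label{sec:defs}
\subsection{Definitions regarding regularity}
For $f:X\times Y\to[-1,1]$, let
\[
\cut f=\max_{A\subseteq X,\,B\subseteq Y}\frac{\bigl|\sum_{A\times B}f\bigr|}{|X||Y|},\qquad
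t_{C_4}(f)=\E_{x,x',y,y'}\,f(x,y)f(x,y')f(x',y)f(x',y').
\]
We use the standard inequalities
\begin{equation}\label{eq:C4}
\cut f^4\le t_{C_4}(f)\le4\cut f.
\end{equation}
The first follows from two applications of Cauchy--Schwarz, and the second by fixing $x',y'$ and splitting $f(\cdot,y')$ and $f(x',\cdot)$ into positive and negative parts. As in \cite{Go06,GSW}, a bipartite graph $G\subseteq X\times Y$ of density $p$ is \emph{$\alpha$-quasirandom} if $t_{C_4}(\mathbf 1_G-p)\le\alpha$.

\begin{definition}
A \emph{chain partition} $\Q=(\Q_V,\Q_E)$ of $V$ consists of a partition $\Q_V$ of $V$ and, for every two distinct parts, a partition of the complete bipartite graph between them into \emph{edge parts}. We write $|\Q_E|$ for the largest number of edge parts between two vertex parts.

A \emph{triad} is a tripartite graph $G$ formed by three distinct vertex parts and one edge part between each two of them. A triple \emph{lies in} $G$ if it spans a triangle of $G$. We write $\delta(G)$ for the product of the three edge densities of $G$, and $d(\h\mid G)$ for the fraction of triangles of $G$ that are edges of $\h$.
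\end{definition}

\begin{definition}
Let $\h$ be a $3$-graph on $V$. A chain partition is \emph{$\eps$-accurate} if its triads can be labeled $0$ or $1$ so that all but at most $\eps|V|^3$ triples $(x,y,z)\in V^3$ lie in a triad with label $\h(x,y,z)$. The exceptional triples are called \emph{bad}.
\end{definition}
In particular, a triple with two vertices in the same part is always bad.

\subsection{Formal statement of the main theorem}
\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $C$ such that the following holds for all $\eps\in(0,\frac12]$ and $\alpha\in(0,1]$. Every $3$-graph with VC$_2$ dimension at most $d$ and at least $3/\eps$ vertices has an $\eps$-accurate chain partition $\Q$ in which every edge part is $\alpha$-quasirandom, and
\[
|\Q_V|\le\twr(C\eps^{-2},1/\alpha),\qquad|\Q_E|\le C\eps^{-d}.
\]
\end{theorem}

The following corollary has the same conclusion as \cite[Theorem 2.9]{GSW}, with better bounds.

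\begin{corollary}\label{cor:GSW}
For every $d\ge1$ there is $C$ such that the following holds for all $\eta\in(0,\frac12]$ and all non-decreasing $\psi:(0,1]\to(0,1]$. Every $3$-graph $\h$ with VC$_2$ dimension at most $d$ and at least $6/\eta^2$ vertices has a chain partition $\Q$ with
\[
|\Q_V|\le\twr\bigl(C\eta^{-4},1/\psi(\eta^C)\bigr),\qquad|\Q_E|\le C\eta^{-2d},
\]
such that at least a $(1-\eta)$-fraction of the triples lie in a triad $G$ whose edge parts are $\psi(\delta(G))$-quasirandom and which satisfies $d(\h\mid G)\in[0,\eta]\cup[1-\eta,1]$.
\end{corollary}

For any fixed polynomial $\psi$, this is $\twr(O(\eta^{-4}))$ vertex parts. If $\psi(x)=cx^r$ with $0<c\le1\le r$, then $1/\psi(\eta^C)\le\psi(\eta)^{-C}$, so we also get the conjectured bound $\twr(\psi(\eta)^{-O_d(1)})$ uniformly in $c$ and $r$.

\begin{proposition}\label{prop:LB}
For every $d\ge1$ there is $c>0$ such that the following hold for all sufficiently small $\eps>0$.
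\begin{enumerate}
\item[(a)] There are arbitrarily large $3$-graphs of VC$_2$ dimension at most $1$ for which every $\eps$-accurate chain partition $\Q$ with $(\eps/|\Q_E|^3)^4$-quasirandom edge parts has $|\Q_V|\ge\twr(c\eps^{-2})$.
\item[(b)] For every $K$, there are arbitrarily large $3$-graphs of VC$_2$ dimension at most $d$ for which every $\eps$-accurate chain partition $\Q$ with $|\Q_V|\le K$ has $|\Q_E|\ge c\eps^{-d}$.
\end{enumerate}
\end{proposition}

The quasirandomness assumed in (a) is what one needs to count triangles in the triads. Theorem \ref{thm:main} supplies it with $\alpha=\eps^{O_d(1)}$, and hence with $\twr(O_d(\eps^{-2}))$ vertex parts. So the upper and lower bounds match.

\subsection{A structure theorem in every uniformity}
For a tuple $x$ and a set of indices $I$, let $x_I$ be the corresponding subtuple. Let $x_{-i}$ be $x$ with its $i$th entry deleted. A coloring of tuples is \emph{symmetric} if it does not depend on the order of the entries.

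\begin{theorem}\label{thm:structure}
For all $k\ge2$ and $d\ge1$ there is $C$ such that the following holds. Let $\eps\in(0,\frac12]$, and let $\h$ be a $k$-graph on $V$ with VC$_{k-1}$ dimension at most $d$. There are a coloring $\tau$ of $V^{k-2}$ with at most $2^{\eps^{-C}}$ colors, a symmetric coloring $\chi$ of $V^{k-1}$ with at most $C\eps^{-d}$ colors, and a function $F$, such that
\[
\h(x)=F\Bigl(\bigl(\tau(x_I)\bigr)_{I\in\binom{[k]}{k-2}},\ \bigl(\chi(x_{-i})\bigr)_{i\in[k]}\Bigr)
\]
for all but an $\eps$-fraction of the tuples $x\in V^k$.
\end{theorem}

When $k=2$ the coloring $\tau$ is trivial, and we recover the polynomial regularity lemma for graphs of bounded VC dimension. When $k=3$, we obtain the upper bound in Theorem \ref{thm:graph} by applying Theorem \ref{thm:structure} with $\eps/27$ and giving each pair $(x,y)$ the color $(\tau(x),\tau(y),\chi(x,y))$.

\section{The structure theorem}\label{sec:structure}
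In this section we fix $k$, $d$ and $\h$ as in Theorem \ref{thm:structure}. Implicit constants depend only on $k$ and $d$.

\subsection{Patterns and prediction}
We identify subsets of a finite set $\Omega$ with their indicator functions. Recall that $\mathcal C\subseteq2^\Omega$ \emph{shatters} $E\subseteq\Omega$ if every subset of $E$ equals $A\cap E$ for some $A\in\mathcal C$. Our first lemma says that if all shattered sets are sparse, then most blocks of each $A\in\mathcal C$ can be guessed from the rest of $A$, given a few attempts.

\begin{lemma}\label{lem:list}
Let $\Omega$ be partitioned into blocks $\Omega_1,\dots,\Omega_t$ of size $b$, and let $\mathcal C\subseteq2^\Omega$. Suppose that every set shattered by $\mathcal C$ meets at most $D$ blocks in more than $r$ elements, and let $\ell=\sum_{i=0}^r\binom bi$. Then for all $j\in[t]$ and $R\subseteq\Omega\setminus\Omega_j$ there is a list $\Lambda_j(R)$ of at most $2\ell-1$ subsets of $\Omega_j$, such that each $A\in\mathcal C$ satisfies
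\[
A\cap\Omega_j\in\Lambda_j(A\setminus\Omega_j)
\]
for all but at most $2D$ values of $j$.
\end{lemma}

For $b=1$ and $r=0$ the lists have size at most one, and this is the one-inclusion bound of \cite{HLW}, up to a factor of $2$. The general case adapts the shifting arguments of \cite{Ha,BCDMY,CP}. We prove it in Appendix \ref{app:list}.

A \emph{pattern} on a grid $I_1\times\dots\times I_k$ is a function of the form $u\mapsto\h(x_1^{u_1},\dots,x_k^{u_k})$, where the $x_i^t$, for $i\in[k]$ and $t\in I_i$, are vertices that need not be distinct. A \emph{column} of $[m]\times[s]^{k-1}$ is a set $[m]\times\{w\}$.

\begin{lemma}\label{lem:sparse}
There is $C_0$ such that the following holds whenever $m\ge2$, $\beta\in(0,1]$ and $s\ge(m/\beta)^{C_0}$. If $E$ is shattered by the family of patterns on $[m]\times[s]^{k-1}$, then at most $\beta s^{k-1}$ columns contain more than $d$ elements of $E$.
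\end{lemma}
\begin{proof}
Let $T=2^{(d+1)^{k-1}}$. We claim that $E$ contains no box $B_1\times\dots\times B_k$ with $|B_1|=\dots=|B_{k-1}|=d+1$ and $|B_k|=T$. Otherwise, there is a pattern whose $T$ slices on this box are all the subsets of $B_1\times\dots\times B_{k-1}$. Consider the vertices $x_i^t$ of this pattern with $i<k$ and $t\in B_i$. Two of them with the same $i$ are distinct, since some slice distinguishes them. Two with different $i$ are distinct, since the full slice places them in a common edge. They therefore form shattered sets of size $d+1$ in $\h$, a contradiction.

By a theorem of Erd\H os \cite{Er}, a subset of $[s]^{k-1}$ containing no product of $k-1$ sets of size $T$ has $O(s^{k-1-c})$ elements, where $c=1/T^{k-2}$. (For $k=2$ this is trivial.) By the claim, this applies to $\{w:B_1\times\{w\}\subseteq E\}$ for each $(d+1)$-set $B_1\subseteq[m]$. So $O(m^{d+1}s^{k-1-c})$ columns contain more than $d$ elements of $E$, and this is at most $\beta s^{k-1}$ if $C_0$ is large.
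\end{proof}

For $y\in V^{k-1}$, let $N(y)=\{v:\h(y,v)=1\}$. For $U\subseteq V$ and a tuple $x$ of length at least $k-2$, the \emph{type} $\tp_U(x)$ is the indexed list of all values $\h(x_I,u)$ with $|I|\le k-2$ and $u\in U^{k-|I|}$. The type of $x$ is determined by the types of its subtuples of length $k-2$, and the tuples of length $k-2$ have at most $2^{2^k|U|^k}$ types. For example, when $k=3$, the type of a vertex records its link inside $U$.

The next lemma is a substitute for the Sauer--Shelah lemma. The sets $N(y)$ may have exponentially many traces on a set $S$, but only polynomially many are likely once we know the type of $y$.

\begin{lemma}\label{lem:traces}
Let $m\ge2$, $\beta\in(0,1]$, and $S\subseteq V$ with $1\le|S|\le m$. There are a set $U$ with $|U|\le(m/\beta)^{O(1)}$ and, for each $y\in V^{k-1}$, a list $\Lambda(y)$ of $O(m^d)$ subsets of $S$ depending only on $\tp_U(y)$, such that $N(y)\cap S\in\Lambda(y)$ for all but a $\beta$-fraction of the tuples $y$.
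\end{lemma}
\begin{proof}
Let $s=\lceil(2m/\beta)^{C_0}\rceil$. By Lemma \ref{lem:sparse}, we may apply Lemma \ref{lem:list} to the patterns on $[m]\times[s]^{k-1}$, with the columns as blocks, $r=d$ and $D=\beta s^{k-1}/2$. The lists have size $O(m^d)$, and for each pattern they fail on at most a $\beta$-fraction of the columns.

Let $x_1^1,\dots,x_1^m$ enumerate $S$, with repetitions if necessary, and choose all the other $x_i^t$ independently and uniformly from $V$. There is a column, indexed by $(w_2,\dots,w_k)$ say, whose list fails with probability at most $\beta$. Put $y=(x_2^{w_2},\dots,x_k^{w_k})$, and fix the remaining random vertices so that the failure probability over $y$ is still at most $\beta$. Let $U$ consist of $S$ and the fixed vertices. The chosen column records $N(y)\cap S$. Every entry outside it involves at most $k-2$ coordinates of $y$, and so is determined by $\tp_U(y)$.
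\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
In view of Lemma \ref{lem:traces}, we want to predict $\h$ from traces on a set of size $O(1/\eps)$. Lemma \ref{lem:sparse} allows only one side of the grid to be this short, so we will construct $k$ predictors and merge them. We write $\ent$ for entropy and $\KL$ for Kullback--Leibler divergence, both with natural logarithms.

\begin{lemma}\label{lem:predict}
Let $\gamma\in(0,\frac12]$. There are non-empty sets $S,U\subseteq V$, with $|S|=O(1/\gamma)$ and $|U|\le\gamma^{-O(1)}$, and a function of
\[
\bigl(\tp_U(x),\ N(x_{-1})\cap S,\ \dots,\ N(x_{-k})\cap S\bigr)
\]
that equals $\h(x)$ for all but a $3k\gamma$-fraction of the tuples $x\in V^k$.
\end{lemma}
\begin{proof}
Let $m=\lceil2(d+1)/\gamma\rceil$ and $M=m+\lceil(m+1)^{2C_0}\rceil$. Choose vertices $x_i^t$, for $i\in[k]$ and $t\ge0$, independently and uniformly, and let $A(u)=\h(x_1^{u_1},\dots,x_k^{u_k})$. Our aim is to predict $A(0)=\h(x)$, where $x=(x_1^0,\dots,x_k^0)$. With $e_i$ denoting the $i$th unit vector, let
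\[
a_i=(A(te_i))_{1\le t\le M}\qquad\text{and}\qquad a_i'=(A(te_i))_{1\le t\le m}.
\]
Let $B_s$ be the list of the entries $A(u)$ for which $u\in\{0,\dots,s\}^k$ has at least two non-zero coordinates.

\medskip\noindent\emph{Step 1: one predictor for each direction.}
Fix $i$, and consider the grid whose $i$th side is $\{0,\dots,m\}$ and whose other sides are $\{0,\dots,M\}$. By the symmetry of $\h$ and Lemma \ref{lem:sparse} with $\beta=1/(m+1)$, every set shattered by the patterns on this grid has at most $(d+1)(M+1)^{k-1}$ elements. Lemma \ref{lem:list}, with $b=1$ and $r=0$, gives rules for guessing each entry from the others. On any pattern, these rules err on at most a fraction $2(d+1)/(m+1)\le\gamma$ of the entries.

Hence some entry of $A$ is guessed wrongly with probability at most $\gamma$. The distribution of $A$ is invariant under permutations of each side, so we may take this entry to be $A(0)$. We obtain a function $F_i$ that depends on $a_i$ only through $a_i'$ and satisfies
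\begin{equation}\label{eq:Fi}
\Pr\bigl[A(0)\ne F_i(B_M,a_1,\dots,a_k)\bigr]\le\gamma.
\end{equation}

\medskip\noindent\emph{Step 2: the $a_i$ are almost independent given $B_s$.}
This is a version of the pinning argument of Montanari \cite{Mo} and Raghavendra--Tan \cite{RT}. The quantity $h(s)=\sum_i\ent(a_i\mid B_s)$ is non-increasing and lies in $[0,kM]$. So we may fix $s$ with $M\le s\le M+\lceil kM/\gamma^2\rceil$ and $h(s)-h(s+1)\le\gamma^2$. Write $B=B_s$.

Interchanging $x_i^0$ and $x_i^{s+1}$ preserves the joint distribution and leaves $a_i$ unchanged. It turns every entry of $B$, and every entry of $a_j$ for $j\ne i$, into an entry of $B_{s+1}$. Therefore
\[
\ent\bigl(a_i\mid B,(a_j)_{j\ne i}\bigr)\ge\ent(a_i\mid B_{s+1}).
\]
Let $\mu$ be the law of $(B,a_1,\dots,a_k)$. Let $\nu$ be the law under which each pair $(B,a_i)$ is distributed as under $\mu$, but the $a_i$ are independent given $B$. By the chain rule and the last inequality,
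\[
\KL(\mu\,\|\,\nu)=\sum_i\ent(a_i\mid B)-\ent(a_1,\dots,a_k\mid B)\le h(s)-h(s+1)\le\gamma^2.
\]
By Pinsker's inequality, $\mu$ and $\nu$ have total variation distance at most $\gamma$. Since $B$ contains $B_M$, we may regard each $F_i$ as a function of $(B,a_1,\dots,a_k)$. Then \eqref{eq:Fi} gives $\nu(F_i\ne F_{i+1})\le3\gamma$ for all $i<k$.

\medskip\noindent\emph{Step 3: merging the predictors.}
Given $w_0=(B,a_1,\dots,a_k)$, draw $\tilde a_1,\dots,\tilde a_k$ independently, where $\tilde a_i$ has the conditional law of $a_i$ given the values of $B$ and $a_i'$. This conditional law is the same under $\mu$ and $\nu$. Put
\[
w_i=(B,\tilde a_1,\dots,\tilde a_i,a_{i+1},\dots,a_k).
\]
Since $\tilde a_i$ begins with $a_i'$, we have $F_i(w_{i-1})=F_i(w_i)$. If $w_0$ has law $\nu$, then so does every $w_i$, and hence $F_i(w_i)\ne F_{i+1}(w_i)$ with probability at most $3\gamma$. In that case $F_1(w_0)\ne F_k(w_k)$ with probability at most $3(k-1)\gamma$. Passing back to $\mu$ and using \eqref{eq:Fi}, we find that
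\[
\Pr[A(0)\ne F_k(w_k)]\le3(k-1)\gamma+\gamma+\gamma\le3k\gamma.
\]

Now $w_k$ is a function of $(B,a_1',\dots,a_k')$ and an independent random seed. Fix the seed and all the $x_i^t$ with $t\ge1$ so that the error probability over $x$ is still at most $3k\gamma$. Let $S=\{x_i^t:i\in[k],\,t\in[m]\}$ and $U=\{x_i^t:i\in[k],\,t\in[s]\}$. Then $\tp_U(x)$ determines $B$, and $N(x_{-i})\cap S$ determines $a_i'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Lemma \ref{lem:predict} with $\gamma=\eps/(4k)$. Then apply Lemma \ref{lem:traces} to the resulting set $S$, with $\beta=\gamma$ and $m=|S|+1$. Let $U$ be the union of the two sets called $U$ in these lemmas, and let $\tau=\tp_U$. As $|U|\le\eps^{-O(1)}$, the coloring $\tau$ has at most $2^{\eps^{-O(1)}}$ colors.

For $y\in V^{k-1}$, let $\Lambda^*(y)$ be the union of the lists $\Lambda(y')$ over all reorderings $y'$ of $y$. It has $O(\eps^{-d})$ members, is symmetric in $y$, and is determined by $\tp_U(y)$. Fix a linear order on $2^S$. Let $\chi(y)$ be the position of $N(y)\cap S$ in $\Lambda^*(y)$, or $0$ if it does not appear there. Then $\chi$ is symmetric and has $O(\eps^{-d})$ colors.

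For all but a $k\gamma$-fraction of the tuples $x\in V^k$, none of the colors $\chi(x_{-i})$ is $0$. For these $x$, the colors $\tau(x_I)$ and $\chi(x_{-i})$ determine $\tp_U(x)$ and all the sets $N(x_{-i})\cap S$. The function from Lemma \ref{lem:predict} thus gives a function $F$ with total error at most $k\gamma+3k\gamma=\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:UB}
Let $\h$ be a $3$-graph of VC$_2$ dimension at most $d$ on a set $V$ of $n$ vertices. Implicit constants now depend only on $d$, and $\E$ denotes the average over independent uniform vertices unless stated otherwise.

The partition into singletons is $(3/n)$-accurate, and its edge parts are $0$-quasirandom. So we may assume that $n\ge\twr(C_1\eps^{-2},1/\alpha)$ for a large constant $C_1$. After rescaling $\eps$, it is also enough to find a $25\eps$-accurate partition.

\subsection{A metric on the colors}
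Let $J=\lceil\log_2(1/\eps)\rceil$, so that $\eps/2<2^{-J}\le\eps$. For each $j\in[J]$, apply Theorem \ref{thm:structure} with $k=3$ and error $2^{-j}$. This gives a vertex coloring $\tau_j$ and a symmetric coloring $\chi_j:V^2\to\Gamma_j$ with $|\Gamma_j|=O(2^{dj})$. Let $\tau_0$ and $\chi_0$ be constant, with $|\Gamma_0|=1$. We take the palettes $\Gamma_j$ to be disjoint, write $\Gamma$ for their union, and abbreviate $\chi_J$ to $\chi$.

For $c_1,c_2,c_3\in\Gamma_j$, consider the triples $(x',y',z')$ that have the same $\tau_j$-colors as $(x,y,z)$ and whose pairs $x'y',x'z',y'z'$ have colors $c_1,c_2,c_3$. Let $F_j(x,y,z;c_1,c_2,c_3)$ be $1$ if more than half of these triples are edges of $\h$, and $0$ otherwise. Then $F_j$ is unchanged when we permute the vertices together with the colors of their pairs. As the majority rule minimizes the error, we have
\begin{equation}\label{eq:Fj}
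\Pr\bigl[\h(x,y,z)\ne F_j(x,y,z;\chi_j(xy),\chi_j(xz),\chi_j(yz))\bigr]\le2^{-j}\qquad(0\le j\le J).
\end{equation}
For $c\in\Gamma_j$, let $\phi_c(x,y,z)=F_j(x,y,z;c,\chi_j(xz),\chi_j(yz))$. This is the prediction we would make if $xy$ had color $c$. For $c,c'\in\Gamma$, put
\[
\rho^*_{xy}(c,c')=\Pr_z\bigl[\phi_c(x,y,z)\ne\phi_{c'}(x,y,z)\bigr].
\]
A \emph{cell} of a vertex partition is a product $X\times Y$ of two of its parts, possibly equal. We first make $\rho^*_{xy}$ almost constant on cells.

\begin{lemma}\label{lem:metric}
There is a partition $\p_0$ of $V$ into at most $2^{\eps^{-O(1)}}$ parts, each of size at most $\eps n$ and monochromatic under $\tau_J$, and there are pseudometrics $\rho_{xy}=\rho_{yx}\le1$ on $\Gamma$, depending only on the cell of $\p_0$ containing $(x,y)$, such that
\begin{equation}\label{eq:rho}
\E\max_{c,c'\in\Gamma}\bigl|\rho_{xy}(c,c')-\rho^*_{xy}(c,c')\bigr|\le\eps.
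\end{equation}
\end{lemma}
\begin{proof}
Choose $r=\lceil|\Gamma|^4\eps^{-2}\rceil$ independent uniform vertices $z_1,\dots,z_r$. Let $\rho_{xy}(c,c')$ be the fraction of $t\in[r]$ with $\phi_c(x,y,z_t)\ne\phi_{c'}(x,y,z_t)$. For fixed $x,y,c,c'$, this has mean $\rho^*_{xy}(c,c')$ and variance at most $1/r$. So the left side of \eqref{eq:rho} has expectation at most $|\Gamma|^2/\sqrt r\le\eps$, and we can fix the $z_t$ so that \eqref{eq:rho} holds.

Partition the vertices $x$ according to the values $\tau_j(x)$ and $\chi_j(xz_t)$, for all $j$ and $t$. These values for $x$ and for $y$ determine $\rho_{xy}$. Finally, cut each class into $O(1/\eps)$ pieces of size at most $\eps n$.
\end{proof}

Write $w_j(xy)=(\chi_{j-1}(xy),\chi_j(xy))$. By \eqref{eq:Fj} and \eqref{eq:rho}, the colors of a pair at consecutive scales are close on average:
\begin{equation}\label{eq:scales}
\E\,\rho_{xy}(w_j(xy))\le2^{-(j-1)}+2^{-j}+\eps\le5\cdot2^{-j}\qquad(1\le j\le J).
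\end{equation}

\subsection{Recoloring}
A \emph{fractional coloring} is a family $g=(g_c)_{c\in\Gamma_J}$ of symmetric functions $V^2\to[0,1]$ with sum $1$. We call $g$ \emph{cheap} if
\begin{equation}\label{eq:cheap}
\E\sum_{c\in\Gamma_J}g_c(x,y)\,\rho_{xy}(\chi(xy),c)\le\eps\qquad\text{and}\qquad\E\bigl(1-g_{\chi(xy)}(x,y)\bigr)^2\le\eps.
\end{equation}
The first condition will control the triples with one recolored pair, and the second those with several. By convexity, an average of cheap fractional colorings is cheap.

For $f:V^2\to\mathbb R$ and a vertex partition $\p$, let $f_\p$ be obtained by averaging $f$ over each cell of $\p$. Let $p_c^\p=(\mathbf 1_{\chi=c})_\p$. Let $h_j(\p)$ be the conditional entropy of $w_j(xy)$ given the cell of $\p$ containing a uniformly random pair $(x,y)$, and define
\[
\Psi(\p)=\sum_{j=1}^J2^{-j/2}h_j(\p).
\]
Each $h_j$ is non-increasing under refinement, and $h_j(\p)\le\ln(|\Gamma_{j-1}||\Gamma_j|)=O(j)$. Hence
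\begin{equation}\label{eq:Psi}
0\le\Psi(\p)=O(1),
\end{equation}
with a bound that does not depend on $\eps$. The next lemma says that if a refinement barely lowers $\Psi$, then we can cheaply even out the color densities across its cells.

\begin{lemma}\label{lem:transport}
Suppose that $\R$ refines $\p$, that $\p$ refines $\p_0$, and that $\Psi(\p)-\Psi(\R)\le\eps^2/49$. Then there is a cheap fractional coloring $g$ with $(g_c)_\R=p_c^\p$ for all $c\in\Gamma_J$.
\end{lemma}
\begin{proof}
We use the following standard inequalities for probability distributions $q,p$, where terms $0/0$ are omitted:
\begin{equation}\label{eq:hellinger}
\sum_w\frac{(q(w)-p(w))^2}{q(w)+p(w)}\le2\sum_w\bigl(\sqrt{q(w)}-\sqrt{p(w)}\bigr)^2\le2\KL(q\,\|\,p).
\end{equation}
Fix a cell of $\R$. Let $q$ and $q_j$ be the distributions of $\chi$ and $w_j$ on this cell, and let $p$ and $p_j$ be their distributions on the cell of $\p$ containing it. Let $\rho$ be the common value of $\rho_{xy}$ on the latter cell. Put
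\[
\kappa_j=\KL(q_j\,\|\,p_j)\qquad\text{and}\qquad r_j=\sum_w(q_j(w)+p_j(w))\rho(w).
\]
When the cells of $\R$ are weighted by their sizes, the average of $\kappa_j$ is $\bar\kappa_j=h_j(\p)-h_j(\R)$. By \eqref{eq:scales}, the average of $r_j$ is at most $10\cdot2^{-j}$. Our hypothesis says that $\sum_j2^{-j/2}\bar\kappa_j\le\eps^2/49$.

Let $\pi$ be the coupling of $q$ and $p$ that leaves the mass $\min(q,p)$ in place and moves $(q-p)_+$ to $(p-q)_+$ at the least possible $\rho$-cost. By Kantorovich--Rubinstein duality \cite[Theorem 1.14]{Vi}, there is a function $\varphi:\Gamma\to\mathbb R$, which is $1$-Lipschitz with respect to $\rho$, such that
\[
\sum_{c,c'}\pi(c,c')\rho(c,c')=\sum_c(q(c)-p(c))\varphi(c).
\]
We expand $\varphi(\chi_J)=\varphi(\chi_0)+\sum_j(\varphi(\chi_j)-\varphi(\chi_{j-1}))$. The first term is constant. The $j$th summand is a function of $w_j$ whose absolute value is at most $\rho(w_j)$. Therefore
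\begin{equation}\label{eq:chain}
\sum_{c,c'}\pi(c,c')\rho(c,c')\le\sum_{j=1}^J\sum_w|q_j(w)-p_j(w)|\,\rho(w)\le\sum_{j=1}^J\sqrt{2\kappa_jr_j},
\end{equation}
where the last step uses Cauchy--Schwarz, \eqref{eq:hellinger} and $\rho^2\le\rho$.

On our cell, define $g_c(x,y)=\pi(\chi(xy),c)/q(\chi(xy))$. The transposed cell has the same $q$, $p$ and $\rho$, and we use the same $\pi$ there, so that $g$ is symmetric. The average of $g_c$ on the cell is $p(c)$, as required.

The left side of \eqref{eq:chain} is the average of $\sum_cg_c(x,y)\rho(\chi(xy),c)$ on the cell. Averaging over the cells and applying Cauchy--Schwarz twice, we bound the first quantity in \eqref{eq:cheap} by
\[
\sum_{j=1}^J\sqrt{20\cdot2^{-j}\bar\kappa_j}\le\Bigl(20\sum_{j\ge1}2^{-j/2}\Bigr)^{1/2}\Bigl(\sum_{j=1}^J2^{-j/2}\bar\kappa_j\Bigr)^{1/2}\le7\cdot\frac\eps7=\eps.
\]
Next, since $\pi(c,c)=\min(q(c),p(c))$, the average of $(1-g_{\chi(xy)}(x,y))^2$ on the cell is
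\[
\sum_{c:\,q(c)>p(c)}\frac{(q(c)-p(c))^2}{q(c)}\le4\KL(q\,\|\,p)\le4\kappa_J.
\]
Here we used \eqref{eq:hellinger} and the fact that $\chi$ is a function of $w_J$. So the second quantity in \eqref{eq:cheap} is at most $4\bar\kappa_J\le4\cdot2^{J/2}\eps^2/49\le\eps$.
\end{proof}

We also need the weak regularity lemma of Frieze and Kannan \cite{FK} in the following form. Its short proof is in Appendix \ref{app:weak}.

\begin{lemma}\label{lem:weak}
For every fractional coloring $g$, vertex partition $\R$ and $\beta>0$, there is a refinement $\R'$ of $\R$ with $|\R'|\le4^{\beta^{-2}}|\R|$ such that $\cut{g_c-(g_c)_{\R'}}\le\beta$ for all $c$.
\end{lemma}

The coloring given by Lemma \ref{lem:transport} may still be irregular inside the cells of $\R$. We deal with this by averaging many such colorings, chosen so that their irregularities are orthogonal.

\begin{lemma}\label{lem:average}
For every $\xi\in(0,1]$, there are a refinement $\p$ of $\p_0$ with $|\p|\le\twr(O(\eps^{-2}),|\p_0|/\xi)$ and a cheap fractional coloring $g$ such that $\cut{g_c-p_c^\p}\le\xi/|\p|^2$ for all $c\in\Gamma_J$.
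\end{lemma}
\begin{proof}
We proceed in rounds, starting from $\p=\p_0$. In each round, let $\beta=\xi/(2|\p|^2)$, $T=\lceil\beta^{-2}\rceil$ and $\R_1=\p$. For $t=1,\dots,T$, we do the following. If $\Psi(\p)-\Psi(\R_t)>\eps^2/49$, we replace $\p$ by $\R_t$ and start a new round. Otherwise, Lemma \ref{lem:transport} gives a cheap $g^t$ with $(g_c^t)_{\R_t}=p_c^\p$ for all $c$. Lemma \ref{lem:weak} then gives a refinement $\R_{t+1}$ of $\R_t$ with $|\R_{t+1}|\le4^T|\R_t|$ and $\cut{g_c^t-(g_c^t)_{\R_{t+1}}}\le\beta$ for all $c$.

By \eqref{eq:Psi}, there are $O(\eps^{-2})$ rounds. Writing $y=|\p|/\xi$, we have $T\le5y^4$, so a new round replaces $y$ by at most $4^{25y^8}y\le\twr(5,y)$. This proves the bound on $|\p|$.

The last round produces $g^1,\dots,g^T$. Their average $g$ is cheap. Fix $c$, and let $f_t=(g_c^t)_{\R_{t+1}}-p_c^\p$. Then $|f_t|\le1$, and $f_t$ is constant on the cells of $\R_{t+1}$ and has mean zero on every cell of $\R_t$. It follows that $f_1,\dots,f_T$ are pairwise orthogonal in $L^2(V^2)$, with the uniform probability measure. As the cut norm is at most the $L^2$ norm,
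\[
\cut{g_c-p_c^\p}\le\beta+\Bigl\lVert\frac1T\sum_{t=1}^Tf_t\Bigr\rVert_2\le\beta+T^{-1/2}\le2\beta=\frac\xi{|\p|^2}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}
It remains to round the fractional coloring.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:average} with $\xi=\alpha\eps^2/16$ to obtain $\p$ and $g$, and let $\lambda=\xi/|\p|^2$. By the bound on $|\p_0|$, we have $|\p|\le\twr(O(\eps^{-2}),1/\alpha)$. By our assumption on $n$, we have $n\ge2|\Gamma_J|/\lambda^2$.

Independently for each unordered pair of distinct vertices, choose a color $\tilde\chi(xy)$, taking $c$ with probability $g_c(x,y)$. By Hoeffding's inequality and a union bound, with probability at least $1-2|\Gamma_J|4^ne^{-2\lambda^2n^2}>1/2$ we have
\begin{equation}\label{eq:round}
\Bigl|\sum_{A\times B}(\mathbf 1_{\tilde\chi=c}-g_c)\Bigr|\le\lambda n^2\qquad\text{for all $c$ and all disjoint }A,B\subseteq V.
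\end{equation}

Call a triple of distinct vertices \emph{spoiled} if its $F_J$-value changes when the colors $\chi$ of its pairs are replaced by $\tilde\chi$. Let $\theta(x,y)=1-g_{\chi(xy)}(x,y)$ be the probability that $xy$ changes color. The expected fraction of triples in which at least two pairs change color is at most
\[
3\,\E\,\theta(x,y)\theta(x,z)\le3\,\E\,\theta(x,y)^2\le3\eps.
\]
By the symmetry of $F_J$, the expected fraction of spoiled triples in which exactly one pair changes color is at most
\[
3\,\E\sum_cg_c(x,y)\rho^*_{xy}(\chi(xy),c)\le6\eps,
\]
using \eqref{eq:rho} and \eqref{eq:cheap}. By Markov's inequality, we can fix $\tilde\chi$ so that \eqref{eq:round} holds and at most $18\eps n^3$ triples are spoiled.

Let $\Q_V=\p$, and call a part \emph{large} if it has at least $\eps n/|\p|$ vertices. Between two large parts, the edge parts are the non-empty color classes of $\tilde\chi$. Between any other two parts we use a single edge part, which is $0$-quasirandom. Thus $|\Q_E|\le|\Gamma_J|=O(\eps^{-d})$.

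Let $X,Y$ be distinct large parts. For $A\subseteq X$ and $B\subseteq Y$, Lemma \ref{lem:average} and \eqref{eq:round} give
\[
\Bigl|\sum_{A\times B}(\mathbf 1_{\tilde\chi=c}-p_c^\p)\Bigr|\le2\lambda n^2\le\frac\alpha8|X||Y|.
\]
The function $p_c^\p$ is constant on $X\times Y$. Taking $A=X$ and $B=Y$ shows that it is within $\alpha/8$ of the density of the color class there. So the indicator of this class, minus its density, has cut norm at most $\alpha/4$ on $X\times Y$. By \eqref{eq:C4}, the class is $\alpha$-quasirandom.

Finally, label each triad on three large parts by the value of $F_J$, and label the other triads arbitrarily. This is well defined because $F_J$ is symmetric and $\tau_J$ is constant on parts. A bad triple has two vertices in one part, or has a vertex in a part that is not large, or is an error in \eqref{eq:Fj} for $j=J$, or is spoiled. The number of bad triples is therefore at most $(3+3+1+18)\eps n^3=25\eps n^3$.
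\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GSW}]
Let $\eps=\eta^2/2$, and let $L=O(\eta^{-2d})$ be the bound on $|\Q_E|$ in Theorem \ref{thm:main}, which does not depend on $\alpha$. Put $\delta=(\eta/(6L))^3\ge\eta^{O(1)}$, and apply the theorem with $\alpha=\psi(\delta)$.

If a triad has relative density in $(\eta,1-\eta)$, then more than an $\eta$-fraction of its triples are bad. So the fraction of triples lying in such a triad, or in no triad, is at most $\eps/\eta=\eta/2$. At most an $\eta/6$-fraction of the pairs lie in edge parts of density less than $\eta/(6L)$, so at most an $\eta/2$-fraction of the triples contain such a pair. Every remaining triple lies in a triad $G$ with the required relative density and with $\delta(G)\ge\delta$. For such $G$ we have $\alpha\le\psi(\delta(G))$.
\end{proof}

\section{Proofs of the lower bounds}\label{sec:LB}
All three constructions are tripartite, and we bound their VC$_2$ dimension with the following observation. If $A,B$ are shattered in a tripartite $3$-graph, then some link contains all of $A\times B$, so $A$ and $B$ lie inside two different classes. Moreover, neither $A$ nor $B$ contains \emph{twins}, that is, two vertices with the same link.

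\subsection{The height of the tower}
We use the construction of Terry \cite{Te2}, also described in \cite[Section 5]{GSW}. What we need in addition is that the reduction to graphs loses only a constant factor in $\eps$. For vertex sets $X,Y$ in a graph, let
\[
\irreg(X,Y)=\max_{A\subseteq X,\,B\subseteq Y}\Bigl|e(A,B)-\frac{e(X,Y)}{|X||Y|}|A||B|\Bigr|.
\]

\begin{theorem}[{Fox--Lov\'asz \cite[Theorem 1.2 and Section 3]{FL}}]\label{thm:FL}
There is $c>0$ such that, for all sufficiently small $\eps$, there are arbitrarily large $n$ and $n$-vertex bipartite graphs in which every vertex partition $\p$ with $\sum_{X,Y\in\p}\irreg(X,Y)\le\eps n^2$ has at least $\twr(c\eps^{-2})$ parts.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:LB}(a)]
Let $G_0$ be a graph given by Theorem \ref{thm:FL} with parameter $64\eps$, on a set $W$ of $n$ vertices. Add a set $Z$ of $n$ new vertices, and let $\h$ consist of the triples $xyz$ with $xy\in E(G_0)$ and $z\in Z$. The vertices of $Z$ are twins. So shattered sets of size $2$ would have to lie in the two sides of $G_0$, where the links have at most two traces. Hence $\h$ has VC$_2$ dimension at most $1$.

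Let $\Q$ be as in the statement, and let $L=|\Q_E|$. Fix $X,Y\in\Q_V$ that meet $W$, and let $b_{XY}$ be the number of bad triples in $X\times Y\times Z$. For $A\subseteq X\cap W$ and $B\subseteq Y\cap W$, let $t(A,B)$ count the triples of $A\times B\times Z$ that lie in a triad labeled $1$. Then $|n\,e(A,B)-t(A,B)|\le b_{XY}$.

By \eqref{eq:C4}, the indicator of every edge part is within $\eps/L^3$ of its density in cut norm. Consider a triad $G$ on $X$, $Y$ and a third part $Z'$. Replacing its three edge parts by their densities one at a time, we see that the number of its triangles in $A\times B\times(Z\cap Z')$ is within $3\eps L^{-3}|X||Y||Z'|$ of $\delta(G)|A||B||Z\cap Z'|$. There are at most $L^3$ such triads for each $Z'$, and $\sum_{Z'}|Z'|\le2n$. Summing over the triads labeled $1$, we find a number $p_{XY}$, independent of $A$ and $B$, such that
\[
\bigl|e(A,B)-p_{XY}|A||B|\bigr|\le b_{XY}/n+6\eps|X||Y|.
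\]
If $X=Y$ there are no such triads, and this holds with $p_{XY}=0$.

It follows that $\irreg(X\cap W,Y\cap W)$ is at most twice the right side. Since $\sum b_{XY}\le8\eps n^3$ and $\sum|X||Y|\le4n^2$, the partition of $W$ induced by $\Q_V$ has total irregularity at most $64\eps n^2$. Theorem \ref{thm:FL} completes the proof.
\end{proof}

\subsection{The number of edge parts}
We now obtain the exact exponent in the polynomial lower bound of Terry \cite{Te4}.

\begin{proof}[Proof of Proposition \ref{prop:LB}(b)]
Let $m=\lfloor1/(54\eps)\rfloor$, let $L=\lfloor\frac14\binom md\rfloor$, and let $n$ be a large multiple of $m$. Take classes $X,Y,Z$ of size $n$, and split $Z$ into equal sets $Z_1,\dots,Z_m$. For each $(x,y)\in X\times Y$, choose a $d$-set $S_{xy}\subseteq[m]$ independently and uniformly. Let $\h$ consist of the triples $xyz$ with $z\in\bigcup_{i\in S_{xy}}Z_i$.

Suppose that $A,B$ are shattered sets of size $d+1$. If one of them lies in $Z$, then it meets $d+1$ of the sets $Z_i$, and a link containing $A\times B$ forces some $S_{xy}$ to have more than $d$ elements. If they lie in $X$ and $Y$, then a pair of $A\times B$ belongs to at most $d$ distinct traces of links, whereas $2^{(d+1)^2-1}$ are needed. So $\h$ has VC$_2$ dimension at most $d$.

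Suppose that $\Q$ is $\eps$-accurate, with $|\Q_V|\le K$ and $|\Q_E|\le L$. There are at most $27\eps n^3$ bad triples. By averaging, we can choose $z_i\in Z_i$ for each $i$ so that at most $27\eps mn^2\le n^2/2$ of the triples $(x,y,z_i)\in X\times Y\times Z$ are bad. Classify the vertices $v\in X\cup Y$ by their vertex part and by the edge parts, if any, containing $vz_1,\dots,vz_m$. There are at most $K'=K(L+1)^m$ classes. If none of the triples $(x,y,z_i)$ is bad, then $S_{xy}$ is determined by the classes of $x$ and $y$ and the edge part containing $xy$.

We thus have a partition of $X\cup Y$ into at most $K'$ classes, and a list of at most $L$ sets for each ordered pair of classes, such that $S_{xy}$ is on the corresponding list for at least half of the pairs $(x,y)$. For a fixed partition and fixed lists, each $S_{xy}$ is on its list with probability at most $1/4$. By Hoeffding's inequality, the event above then has probability at most $e^{-n^2/8}$. There are only $e^{O_{K,m,d}(n)}$ choices of the partition and the lists. So, with high probability, no such $\Q$ exists.
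\end{proof}

\subsection{Graph partitions}
In a graph partition, the function that decides whether $xyz$ is an edge learns about $z$ only through the colors of $xz$ and $yz$. We exploit this by a counting argument of the kind used for simultaneous message protocols \cite{BGKL}.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The upper bound was deduced after Theorem \ref{thm:structure}. For the lower bound, let $q\ge2$ be the largest power of $2$ with $q+1\le1/(8\eps)$, so that $q+1>1/(16\eps)$. Let $X_0$ and $Y_0$ be the points and lines of a projective plane of order $q$, and let $I\subseteq X_0\times Y_0$ be its set of incidences. Then $|X_0|=|Y_0|=\ell$, where $\ell=q^2+q+1\le(q+1)^2$, and $|I|=(q+1)\ell$. Let $Z_0=2^I$, and let $\h_0$ consist of the triples $xyz$ with $(x,y)\in z$. Form $\h$ by blowing up each of $X_0,Y_0,Z_0$ uniformly, to classes $X,Y,Z$ of a common size $n$.

Suppose that $A,B$ are shattered sets of size $2$. They cannot lie in $X$ and $Y$, since $I$ contains no $K_{2,2}$. Suppose that $A=\{a,a'\}\subseteq X$ and $B\subseteq Z$. A vertex whose link meets both $\{a\}\times B$ and $\{a'\}\times B$ is a copy of the unique line through the corresponding two points. So at most one trace meets both of these sets, whereas nine are needed. The case of $Y$ and $Z$ is dual. Hence $\h$ has VC$_2$ dimension at most $1$.

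Consider an $\eps$-graph partition of $\h$ of order $M$. By choosing a random copy of each vertex of $\h_0$, we obtain $M$-colorings of the pairs of $\h_0$ that predict all but an $\eps$-fraction of $X_0\times Y_0\times Z_0$ correctly. For at least half of the $z\in Z_0$, the predicted link of $z$ then differs from $z$ in at most $2\eps\ell^2\le|I|/4$ pairs.

The predicted link of $z$ is determined by the colors of the $2\ell$ pairs containing $z$, so it takes at most $M^{2\ell}$ values. By Hoeffding's inequality, each value is within distance $|I|/4$ of at most an $e^{-|I|/8}$-fraction of $Z_0$. Therefore $M^{2\ell}e^{-|I|/8}\ge1/2$, and so
\[
M\ge\tfrac12e^{(q+1)/16}\ge\tfrac12e^{1/(256\eps)}.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}
We have determined the tower height when the error is measured by the total number of bad triples. Passing to the formulation of \cite{GSW} uses Markov's inequality, which may be wasteful.

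\begin{question}
What is the best possible exponent of $1/\eta$ in the height of the tower in Corollary \ref{cor:GSW}?
\end{question}

Theorem \ref{thm:graph} shows that the worst-case order of an $\eps$-graph partition is $2^{\eps^{-\Theta(1)}}$ for each fixed $d$. Our upper bound on the exponent grows rapidly with $d$, and we have not tried to optimize it.

\begin{question}
Does every tripartite $3$-graph of VC$_2$ dimension $d$ have an $\eps$-graph partition of order $2^{\eps^{-O(d)}}$?
\end{question}

Finally, Theorem \ref{thm:structure} describes a $k$-graph of bounded VC$_{k-1}$ dimension in terms of hypergraphs of lower uniformity, at only exponential cost. It would be interesting to combine it with a higher-uniformity version of Section \ref{sec:UB} and obtain equally sharp bounds on regular partitions for $k\ge4$.

\begin{thebibliography}{99}
\small
\bibitem{AFN} N. Alon, E. Fischer and I. Newman, Efficient testing of bipartite graphs for forbidden induced subgraphs, \emph{SIAM J. Comput.} 37 (2007).
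\bibitem{BGKL} L. Babai, A. G\'al, P. Kimmel and S. Lokam, Communication complexity of simultaneous messages, \emph{SIAM J. Comput.} 33 (2003).
\bibitem{BCDMY} N. Brukhim, D. Carmon, I. Dinur, S. Moran and A. Yehudayoff, A characterization of multiclass learnability, \emph{FOCS} 2022.
\bibitem{CP} M. Charikar and C. Pabbaraju, A characterization of list learnability, \emph{STOC} 2023.
\bibitem{CPT} A. Chernikov, D. Palac\'in and K. Takeuchi, On $n$-dependence, \emph{Notre Dame J. Form. Log.} 60 (2019).
\bibitem{CT} A. Chernikov and H. Towsner, Hypergraph regularity and higher arity VC-dimension, arXiv:2010.00726.
\bibitem{CF} D. Conlon and J. Fox, Bounds for graph regularity and removal lemmas, \emph{Geom. Funct. Anal.} 22 (2012).
\bibitem{CM} L. N. Coregliano and M. Malliaris, Sample completion, structured correlation, and Netflix problems, preprint, 2025.
\bibitem{Du} R. M. Dudley, The sizes of compact subsets of Hilbert space and continuity of Gaussian processes, \emph{J. Funct. Anal.} 1 (1967).
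\bibitem{Er} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{Fox} J. Fox, A new proof of the graph removal lemma, \emph{Ann. of Math.} 174 (2011).
\bibitem{FL} J. Fox and L. M. Lov\'asz, A tight lower bound for Szemer\'edi's regularity lemma, \emph{Combinatorica} 37 (2017); arXiv:1403.1768.
\bibitem{FPS} J. Fox, J. Pach and A. Suk, Erd\H os--Hajnal conjecture for graphs with bounded VC-dimension, \emph{Discrete Comput. Geom.} 61 (2019).
\bibitem{FR} P. Frankl and V. R\"odl, Extremal problems on set systems, \emph{Random Structures Algorithms} 20 (2002).
\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and applications, \emph{Combinatorica} 19 (1999).
\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, Regularity for hypergraphs with bounded VC$_2$ dimension, arXiv:2508.09969.
\bibitem{Go97} W. T. Gowers, Lower bounds of tower type for Szemer\'edi's uniformity lemma, \emph{Geom. Funct. Anal.} 7 (1997).
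\bibitem{Go06} W. T. Gowers, Quasirandomness, counting and regularity for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{Ha} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995).
\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth, Predicting $\{0,1\}$-functions on randomly drawn points, \emph{Inform. and Comput.} 115 (1994).
\bibitem{LS07} L. Lov\'asz and B. Szegedy, Szemer\'edi's lemma for the analyst, \emph{Geom. Funct. Anal.} 17 (2007).
\bibitem{LS10} L. Lov\'asz and B. Szegedy, Regularity partitions and the topology of graphons, in \emph{An Irregular Mind}, Springer, 2010.
\bibitem{Mo} A. Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} 19 (2008).
\bibitem{MS2} G. Moshkovitz and A. Shapira, A sparse regular approximation lemma, \emph{Trans. Amer. Math. Soc.} 371 (2019).
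\bibitem{MS} G. Moshkovitz and A. Shapira, A tight bound for hypergraph regularity, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, \emph{SODA} 2012.
\bibitem{RS} V. R\"odl and M. Schacht, Regular partitions of hypergraphs: regularity lemmas, \emph{Combin. Probab. Comput.} 16 (2007).
\bibitem{Sh} S. Shelah, Strongly dependent theories, \emph{Israel J. Math.} 204 (2014).
\bibitem{Sz} E. Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, 1978.
\bibitem{Te18} C. Terry, VC$_\ell$-dimension and the jump to the fastest speed of a hereditary $\mathcal L$-property, \emph{Proc. Amer. Math. Soc.} 146 (2018).
\bibitem{Te23} C. Terry, An improved bound for regular decompositions of 3-uniform hypergraphs of bounded VC$_2$-dimension, \emph{Model Theory} 2 (2023).
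\bibitem{Te2} C. Terry, Growth of regular partitions 2: weak regularity, arXiv:2404.01293.
\bibitem{Te3} C. Terry, Growth of regular partitions 3: strong regularity and the vertex partition, arXiv:2404.02024.
\bibitem{Te4} C. Terry, Growth of regular partitions 4: strong regularity and the pairs partition, arXiv:2404.02030.
\bibitem{TW} C. Terry and J. Wolf, Irregular triads in 3-uniform hypergraphs, arXiv:2111.01737.
\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, Amer. Math. Soc., 2003.
\end{thebibliography}

\appendix
\section{Proofs of technical lemmas}
\subsection{Proof of Lemma \ref{lem:list}}\label{app:list}
\begin{proof}
A \emph{$j$-line} of a family $\mathcal D\subseteq2^\Omega$ is a maximal set of members of $\mathcal D$ that agree outside $\Omega_j$. Define
\[
\Phi(\mathcal D)=\sum_{j=1}^t\ \sum_{e\text{ a $j$-line of }\mathcal D}(|e|-\ell)_+.
\]
We first show that $\Phi(\mathcal D)\le D|\mathcal D|$ for every $\mathcal D\subseteq\mathcal C$.

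To \emph{shift} $\mathcal D$ at $\omega\in\Omega$, we replace each $A\in\mathcal D$ by $A\setminus\{\omega\}$, unless that set is already in $\mathcal D$. This preserves $|\mathcal D|$. It also creates no new shattered set. Indeed, traces on sets avoiding $\omega$ do not change, and if $A\ni\omega$ is present after the shift, then both $A$ and $A\setminus\{\omega\}$ were present before it.

Shifting does not decrease $\Phi$. If $\omega\in\Omega_j$, then the sizes of the $j$-lines do not change. If $\omega\notin\Omega_j$, then for each $R\subseteq\Omega\setminus(\Omega_j\cup\{\omega\})$, the two families
\[
\{B\subseteq\Omega_j:R\cup B\in\mathcal D\}\qquad\text{and}\qquad\{B\subseteq\Omega_j:R\cup B\cup\{\omega\}\in\mathcal D\}
\]
are replaced by their union and their intersection. Since $x\mapsto(x-\ell)_+$ is convex, their total contribution to $\Phi$ does not decrease.

After finitely many shifts we reach a family $\mathcal D'$ that is closed under taking subsets. Each of its members is shattered by $\mathcal D'$, hence by $\mathcal C$, and so meets at most $D$ blocks in more than $r$ elements. In any $j$-line, at most $\ell$ members $A$ have $|A\cap\Omega_j|\le r$. Therefore
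\[
\Phi(\mathcal D)\le\Phi(\mathcal D')\le\bigl|\{(A,j):A\in\mathcal D',\ |A\cap\Omega_j|>r\}\bigr|\le D|\mathcal D|.
\]

Call a line $e$ \emph{long} if $|e|\ge2\ell$, in which case $|e|\le2(|e|-\ell)$. By the bound on $\Phi$, every non-empty $\mathcal D\subseteq\mathcal C$ has a member whose $j$-line is long for at most $2D$ values of $j$. Removing such members one at a time and reversing the order, we can write $\mathcal C=\{A_1,A_2,\dots\}$ so that each $A_i$ has this property within $\{A_1,\dots,A_i\}$.

Let $\Lambda_j(R)$ consist of the sets $A\cap\Omega_j$ for the first $2\ell-1$ members $A\in\mathcal C$ with $A\setminus\Omega_j=R$, or for all of them if there are fewer. If $A_i\cap\Omega_j\notin\Lambda_j(A_i\setminus\Omega_j)$, then the $j$-line of $A_i$ in $\{A_1,\dots,A_i\}$ is long. This happens for at most $2D$ values of $j$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:weak}}\label{app:weak}
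\begin{proof}
Since $\sum_cg_c=1$, the energy $\sum_c\lVert(g_c)_\R\rVert_2^2$ lies in $[0,1]$. None of its terms decreases under refinement. Suppose that $\cut{g_c-(g_c)_\R}>\beta$ for some $c$, as witnessed by sets $A,B$. Refine $\R$ by $A$ and $B$ to obtain $\R^+$, which has at most $4|\R|$ parts. As $A\times B$ is a union of cells of $\R^+$, Cauchy--Schwarz gives $\lVert(g_c)_{\R^+}-(g_c)_\R\rVert_2>\beta$. By Pythagoras' theorem, the energy increases by more than $\beta^2$. Repeating this step, we reach a suitable partition after at most $\beta^{-2}$ refinements.
\end{proof}

\end{document}
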